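\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\CU}{{\cal U}}
\newcommand{\CE}{{\cal E}}
\newcommand{\osc}{\mathop{\rm osc}}
\newtheorem{Theorem}{Theorem}
\begin{document}
\title{Effective action for a scalar field in general\\
       two-dimensional gravity and its global solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric variables are eliminated from two-dimensional gravity with an
arbitrary potential coupled to a scalar field. The effective Hamiltonian is a
function of the end value of the solution of one ordinary differential
equation. We then solve the Cauchy problem for this Hamiltonian in the large.
This is done for a massless field in spherically reduced models whose vacuum
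metric function is positive and has an integrable derivative near the center,
including the Hayward and Bardeen models. Every regular, untrapped, compactly
supported initial state evolves for all times, and null infinity is complete.
No smallness or genericity is assumed. The solution either radiates all its
mass or converges, outside the horizon radius, to a vacuum black hole. The
greatest lower bound for the masses of these black holes is exactly the
extremal mass.
\end{abstract}

\section{Introduction}
Two-dimensional gravity has no propagating modes of its own, so one may hope to
describe its interaction with matter by an action for the matter alone. For
spherically reduced general relativity such an action goes back to
\cite{BCMN,Unruh}. Katanaev \cite{Katanaev} obtained it for all first order
models with the potential $\frac12p^ap_aU(\pi)+V(\pi)$, where $\pi$ is the
dilaton. The potential is linear in $p^ap_a$, and this allows the constraints
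to be solved in quadratures. Related reductions are known in the path integral
approach \cite{GKV}, and in Painlev\'e--Gullstrand coordinates for dilaton and
Lovelock gravity \cite{DGK,TLKM,KMT12}. These results identify two systems of
equations. They do not say whether the solutions exist for all times or what
becomes of them.

More general two-dimensional models \cite{KMT15,GRZ,Carballo} are now much
studied because their vacuum solutions include regular black holes. They arise
by spherical reduction of four-dimensional nonpolynomial theories
\cite{BCHM,BC}. In \cite{Carballo} the well-posedness of their equations is
listed among the open issues. Numerical studies of scalar collapse in several
modified theories show a mass gap \cite{Husain,ZK,KHS}. Most recently Chen et
al.\ \cite{Chen} observed a gap in the Bardeen model. They expect the end point
of the collapse to be a Bardeen black hole, but their scheme could not verify
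this.

The rigorous theory for general relativity is due to Christodoulou. Small data
disperse \cite{Ch86}, a nonzero final Bondi mass corresponds to a black hole
surrounded by vacuum \cite{Ch87}, and concentrated pulses collapse \cite{Ch91}.
Naked singularities occur, although they are nongeneric in a class of low
regularity \cite{Ch94}. In $2+1$ dimensions with negative cosmological
constant, Cicortas \cite{Cicortas} recently proved regularity below a threshold
mass and cosmic censorship for generic data.

We strengthen the result of \cite{Katanaev} in two steps. Theorem~\ref{tact}
gives the effective action for an arbitrary potential, in a class of gauges
which includes gauges regular at horizons. The main step is global. It concerns
a massless field in spherically reduced models obeying conditions (A) and (B)
of Section~\ref{sspher}. For \emph{all} regular data we prove global existence
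(Theorem~\ref{tglob}) and find the final state (Theorem~\ref{tfin}). We also
compute the mass gap exactly (Theorem~\ref{tgap}). For compactly supported data
this proves the expectation of \cite{Chen}, and the gap in that model is
$3\sqrt3\,\ell/4$, where $\ell$ is the Bardeen length. To our knowledge these
global statements were not known for any of the models considered. The
transport variable, the continuation from small oscillation at the center, and
the thin pulse are adapted from Christodoulou's work \cite{Ch86,Ch91,Ch93}. The
new point is that in these models the oscillation at the center is small for
data of any size.

\section{The action and its canonical form}
Let $e^a$ be a zweibein and $\om$ a Lorentz connection on a surface with
coordinates $\tau,\s$. We take
\begin{equation}\label{eact}
\begin{split}
 S=\int\Big[&\pi\,d\om+p_0(de^0-\om\wedge e^1)+p_1(de^1-\om\wedge e^0)\\
 &+\Big(\tfrac12\rho\,g^{\alpha\beta}\pl_\alpha X\pl_\beta X-\CU\Big)
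 e^0\wedge e^1\Big].
\end{split}
\end{equation}
Here $\rho(\pi)\ne0$ and $\CU(\wp,\pi,X)$ are arbitrary smooth functions, and
$\wp=p_0^2-p_1^2$. The potential of the scalar field is included in $\CU$. Our
$\rho$ differs in sign from that of \cite{Katanaev}. Dots and primes denote
$\pl_\tau$ and $\pl_\s$, and subscripts as in $\CU_\wp$ denote partial
derivatives.

Let the lines $\tau={\rm const}$ be spacelike. The Lorentz angle can be fixed
algebraically, with no loss of equations, so that
$$
 e^0=ne^qd\tau,\qquad e^1=e^q(d\s+\nu d\tau),\qquad
 p_0=p_\perp e^{-q},\qquad p_1=pe^{-q},\qquad n\ne0.
$$
The pair $\om_0,p_\perp$ is auxiliary. Its equations give
\begin{equation}\label{eaux}
 p_\perp=\pi',\qquad \om_0=\nu\om_1-n'-nq'-2n\pi'\CU_\wp .
\end{equation}
After its elimination $\wp=Ye^{-2q}$ with $Y=\pi'^2-p^2$. Up to total
derivatives the Lagrangian is $\pi\dot\om_1+p\dot q+P\dot X-nH_0-\nu H_1$,
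where
\begin{align}
 H_0&=-\pi''+\pi'q'-\om_1p+e^{2q}\CU+\ve,&
 \ve&=\frac{P^2}{2\rho}+\frac\rho2X'^2,\\
 H_1&=-p'+pq'-\om_1\pi'+j,& j&=PX'.
\end{align}
These are the canonical variables of \cite{Katanaev}. Put
$H=\int d\s\,(nH_0+\nu H_1)$. The equations of motion consist of the
constraints $H_0=H_1=0$, Hamilton's equations for $X,P$, and
\begin{align}
 \dot\pi&=np+\nu\pi',\label{epi}\\
 E_q&\equiv\dot q+n\om_1+2np\,\CU_\wp-\nu'-\nu q'=0,\label{eq}\\
 E_p&\equiv\dot p-(n\pi'+\nu p)'+2ne^{2q}(\CU-\wp\,\CU_\wp)=0.\label{ep}
\end{align}
Here $E_q=\dot q-\dl H/\dl p$ and $E_p=\dot p+\dl H/\dl q$. We assume
$\pi'\ne0$. The equation $\dl S/\dl\pi=0$ then follows from the others, because
the action is invariant under $\s\to\s+\zeta(\tau,\s)$, for which
$\dl\pi=\zeta\pi'$.

\section{Solution of the constraints}
Fix the dilaton and, for each $\s$, a curve in the $q,p$ plane parameterized by
$\wp$:
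\begin{equation}\label{egauge}
 \pi=\pi(\s),\quad q=\hat q(\wp,\s),\quad p=\hat p(\wp,\s),\qquad
 (\pi'^2-\hat p^2)e^{-2\hat q}\equiv\wp .
\end{equation}
The choice $\hat p=0$ is the one used for the effective action in
\cite{Katanaev}, and it requires $\wp>0$. The choice $\hat q=0$,
$\hat p=\pm(\pi'^2-\wp)^{1/2}$ is of Painlev\'e--Gullstrand type and is regular
at a horizon $\wp=0$.

The constraint $H_1=0$ gives
\begin{equation}\label{eom1}
 \om_1=(pq'-p'+j)/\pi'.
\end{equation}
The connection drops out of the combination
$\pi'H_0-pH_1=\frac12e^{2q}(\Phi-\wp')$, where
\begin{equation}
 \Phi(\s,\wp,X,X',P)=2\pi'\CU+2e^{-2\hat q}(\pi'\ve-\hat p\,j).
\end{equation}
The remaining constraint is therefore the ordinary differential equation
\begin{equation}\label{eode}
 \wp'=\Phi .
\end{equation}
In general it has no solution in quadratures, and we shall not need one.

Equation (\ref{epi}) expresses both multipliers through one function
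$\lm\ne0$:
\begin{equation}\label{emult}
 n=\pi'\xi,\qquad \nu=-p\,\xi,\qquad \xi=-2\lm e^{-2q}.
\end{equation}
With this substitution we have identically
\begin{equation}\label{eid}
 nH_0+\nu H_1=\lm(\wp'-\Phi).
\end{equation}

\section{The effective action}
Vary the integral of (\ref{eid}) with respect to $P$, $X$, and $\wp$. On the
constraint surface the variations of $n$ and $\nu$ do not contribute. The first
two variations bring the scalar field equations to the form
\begin{equation}\label{emat}
 \dot X=-\lm\Phi_P=\frac n\rho P+\nu X',\qquad \dot P=Z'+\lm\Phi_X,
\end{equation}
where $Z=-\lm\Phi_{X'}=n\rho X'+\nu P$. Since $\dot q=\hat q_\wp\dot\wp$ and
$\dot p=\hat p_\wp\dot\wp$, the third gives
\begin{equation}\label{ecomb1}
 \hat p_\wp E_q-\hat q_\wp E_p=\lm'+\lm\Phi_\wp .
\end{equation}
A second combination is computed from (\ref{eq}) and (\ref{ep}). We use first
(\ref{eom1}), (\ref{emult}) and then (\ref{eode}):
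\begin{align*}
 YE_q+pE_p&=-\tfrac12e^{2q}\dot\wp
 +\xi\big[Yj-p(Y'-2Yq'-2\pi'e^{2q}\CU)\big]\\
 &=-\tfrac12e^{2q}\dot\wp+\xi\big[(\pi'^2+p^2)j-2p\pi'\ve\big].
\end{align*}
By (\ref{emat}) this means
\begin{equation}\label{ecomb2}
 \xi(YE_q+pE_p)=\lm\dot\wp+Z\dot X .
\end{equation}
Differentiation of the identity in (\ref{egauge}) gives
$p\,\hat p_\wp+Y\hat q_\wp=-\frac12e^{2q}\ne0$. Hence the two combinations are
independent, and (\ref{eq}), (\ref{ep}) are equivalent to
\begin{equation}\label{etwo}
 \lm'+\lm\Phi_\wp=0,\qquad \lm\dot\wp+Z\dot X=0 .
\end{equation}
The second equation has to be imposed at one point only. Indeed, the time
derivative of (\ref{eode}), the first equation (\ref{etwo}), and (\ref{emat})
give
\begin{equation}\label{eflux}
 (\lm\dot\wp)'=\lm(\Phi_X\dot X+\Phi_{X'}\dot X'+\Phi_P\dot P)=-(Z\dot X)'.
\end{equation}

Now let $\s_0\le\s\le\s_1$ and fix a constant $\wp_0$. We consider the fields
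$X,P$ for which the solution of (\ref{eode}) with $\wp(\s_0)=\wp_0$ exists on
the whole interval. Denote its end value by $\wp_1[X,P]$. Choose a function
$\CE(\wp)$ with $\CE_\wp\ne0$ and set
\begin{equation}\label{eeff}
 S_{\rm eff}=\int d\tau\Big(\int d\s\,P\dot X-H_{\rm eff}\Big),\qquad
 H_{\rm eff}=\CE\big(\wp_1[X,P]\big).
\end{equation}
The first equation (\ref{etwo}) determines $\lm$ up to a reparameterization of
time. We fix the latter by
\begin{equation}\label{elam}
 \lm(\s)=-\CE_\wp(\wp_1)\exp\int_\s^{\s_1}\Phi_\wp\,d\tilde\s .
\end{equation}
Linearizing (\ref{eode}) as in (\ref{eflux}) and integrating over $\s$, we find
$$
 \dl H_{\rm eff}=-\int d\s\,\lm\,(\Phi_X\dl X+\Phi_{X'}\dl X'+\Phi_P\dl P).
$$
For compactly supported variations the equations of (\ref{eeff}) are thus
exactly (\ref{emat}). This establishes our first result.

\begin{Theorem}\label{tact}
Let $\CU$ and $\rho\ne0$ be arbitrary. Consider solutions of the model
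(\ref{eact}) in the gauge (\ref{egauge}), with $\wp(\tau,\s_0)=\wp_0$ and time
normalized by (\ref{elam}). They are in one-to-one correspondence with the
extremals of (\ref{eeff}) whose flux $Z\dot X$ vanishes at $\s_0$. The geometry
is recovered from (\ref{eode}), (\ref{egauge}), (\ref{eom1}), (\ref{emult}),
and (\ref{eaux}).
\end{Theorem}

The proof never divides by $PX'$, so static and homogeneous fields need no
separate treatment. For $\hat p=0$ and the potentials of \cite{Katanaev},
Equation (\ref{eode}) is linear. In the notation of that paper its solution is
$\wp=2(A_m+W_m)e^{Q-2T}$, and a linear $\CE$ gives the Hamiltonian found there
for $A_m=0$. The second equation (\ref{etwo}) also shows that $A_m(\tau)$ is
not a free function. Its evolution is fixed by the flux through the inner end.

\section{Spherically reduced models}\label{sspher}
Let a family of vacuum metrics
$$
 ds^2=F(r,m)dt^2-F(r,m)^{-1}dr^2-r^2d\Omega
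$$
be given. We assume that $F$ is smooth for $r>0$, $m\ge0$, and that $F(r,0)=1$
and $F_m<0$. Put $\tau=t$, $\s=r$, $\pi=-r^2/2$, $\rho=r^2$, and $\hat p=0$.
In the domain $F>0$ define the potential parametrically:
$$
 \wp(r,m)=r^2\exp\Big(-\frac2r\int_0^m\frac{ds}{F(r,s)}\Big),\qquad
 \CU=-\frac{\wp_r}{2r}.
$$
Then $\Phi=\wp_r-2\wp\ve/r$. We use $m$ in place of $\wp$, write
$f(t,r)=F(r,m(t,r))$ and $N=-\lm\wp_m$, and take $m(t,0)=0$ and
$H_{\rm eff}=m(t,\infty)$. The effective equations become
\begin{gather}
 m'=f\ve,\qquad N=\exp\int_r^\infty F_m\ve\,dr,\qquad n=Nf,\label{emN}\\
 \dot X=nP/r^2,\qquad \dot P=(nr^2X')'.\label{ewave}
\end{gather}
Equation (\ref{eflux}) reads $(N\dot m)'=n\dot\ve=(n^2j)'$. Both $\dot m$ and
$j$ vanish at a regular center, so
\begin{equation}\label{emdot}
 \dot m=nfj .
\end{equation}
For compactly supported fields the total mass $M=H_{\rm eff}$ is conserved, and
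$0\le m\le M$. The four-dimensional metric is
\begin{equation}\label{emet}
 ds^2=f^{-1}(n^2dt^2-dr^2)-r^2d\Omega .
\end{equation}
Its $t,r$ part is the zweibein metric multiplied by $\wp/(r^2F)$. The massless
field does not feel this factor.

For $F=1-2m/r$ these are Einstein's equations. In general, (\ref{emN}) and
(\ref{emdot}) are the $tt$, $rr$, and $tr$ field equations of
\cite{KMT15,Carballo} with mass function $m$ and a minimally coupled massless
scalar as the source. For the Bardeen function, (\ref{emN}) and (\ref{ewave})
are Equations (19)--(22) of \cite{Chen}, up to the normalization of the field
and of time.

We impose two conditions on the model.
\begin{itemize}
\item[(A)] For $m$ in any bounded interval,
$|\pl_r^iF_m|\le Cr^{-1-i}$ for $i=0,1,2$ and all $r>0$.
\item[(B)] There are $r_0,F_0>0$ such that $F\ge F_0$ for $r\le r_0$,
$m\le M$, and the function $\mu(r)=\max_{0\le m\le M}|F_r(r,m)|$ is integrable
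on $(0,r_0)$.
\end{itemize}
Integration of (A) over $m$ gives
\begin{equation}\label{eA}
 1-F\le Cm/r,\qquad |F_r|\le Cm/r^2,\qquad |F_{rr}|\le Cm/r^3 .
\end{equation}
General relativity obeys (A) but not (B). Define the extremal mass
$$
 M_*=\inf\{m:\ F(\cdot\,,m)\text{ has a zero}\}.
$$
The following models, with a length $\ell>0$, obey both conditions for every
$M$:
$$
\begin{array}{l|c|c|c}
 &F&\mu\text{ as }r\to0&M_*\\ \hline
 \text{Hayward \cite{Hayward}}&1-2mr^2/(r^3+2\ell^2m)&O(r)&3\sqrt3\,\ell/4\\
 \text{Bardeen \cite{Bardeen}}&1-2mr^2/(r^2+\ell^2)^{3/2}&O(r)&3\sqrt3\,\ell/4\\
 \text{Gauss--Bonnet type}&1+\frac{r^2}{2\ell^2}
 \big(1-\sqrt{1+8\ell^2m/r^3}\big)&O(r^{-1/2})&\ell
\end{array}
$$
To check (A), note that $F_m=-2r^{-1}(1+x)^{-b}$ with $b=2,\frac32,\frac12$ and
$x=2\ell^2m/r^3$, $\ell^2/r^2$, $8\ell^2m/r^3$, respectively. In the last
example the vacuum has a curvature singularity, so (B) does not require a
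regular black hole. The Bardeen equations also follow from a potential linear
in $\wp$, with the choice $\pi'=2/F_m$, $\wp=\pi'^2F$. Thus the results below
apply to some models of \cite{Katanaev} as well.

\section{Global existence}
From now on (A) and (B) are assumed.

\subsection{The transport equation}
Extend $X,m,f,N,n$ to $r<0$ as even functions. For $r>0$ define
$$
 w(t,\pm r)=(rX)'\pm P/r,
$$
and put $h=w-X$. Then, suppressing $t$, we have for $r>0$
\begin{equation}\label{edict}
 X=\frac1{2r}\int_{-r}^rw\,dr,\qquad X'=\frac{h(r)+h(-r)}{2r},\qquad
 \ve\pm j=\tfrac12h(\pm r)^2 .
\end{equation}
The system (\ref{ewave}) is equivalent to one equation on the whole line,
$\dot w=(nw)'-n'X$, or
\begin{equation}\label{etr}
 Dw=n'h,\qquad D=\pl_t-n\pl_r .
\end{equation}
Its characteristics move to the left. They are ingoing light rays for $r>0$ and
mirror images of outgoing rays for $r<0$.

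We call the data \emph{regular} if $w(0,\cdot)$ is $C^1$, is supported in some
interval $[-R,R]$, has zero integral, and gives $f>0$. This includes all
spherically symmetric $X,\,P/r^2\in C_0^\infty({\mathbb R}^3)$ without trapped
or marginal spheres. A \emph{solution} is a $C^1$ function $w$ which obeys
(\ref{etr}), is supported in $|r|\le R+|t|$, and has $f>0$. In the Appendix we
show that a unique solution exists for a time depending only on upper bounds
for $R$, $\sup|w'|$, and $\sup1/f$ at the initial moment.

Note that $0<f,N,n\le1$. The basic fact is that the energy density cancels in
the derivative of $n$. For $r>0$, Equations (\ref{emN}) give
\begin{equation}\label{en}
 n'=NF_r,\qquad n''=N(F_{rr}+F_{rm}f\ve-F_rF_m\ve).
\end{equation}
Let $\theta(t,r)=\sup_{|s|\le|r|}|h(t,s)|$. Since $X$ is a mean value of $w$,
\begin{equation}\label{eth}
 \theta\le\osc_{[-|r|,|r|]}w,\qquad \theta\le|r|\sup|w'| .
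\end{equation}
From (\ref{edict}) we get $\ve\le\theta^2/2$, $m\le|r|\theta^2/2$, and
$|X'|\le\theta/|r|$. Then (A), (\ref{eA}), and (\ref{en}) yield
\begin{equation}\label{enb}
 |n'|\le CN\theta^2/|r|,\qquad |n''|\le CN\theta^2(1+\theta^2)/r^2 .
\end{equation}
Differentiating the integral form of (\ref{etr}), we obtain along the
characteristics
\begin{equation}\label{ez}
 Dw'=2n'w'+G,\qquad G=n''h-n'X',\qquad
 |G|\le CN(1+\theta^2)\frac{\theta^3}{r^2}.
\end{equation}

\subsection{A priori estimates}\label{sapr}
Let a solution exist for $0\le t<T<\infty$. In this subsection constants may
depend on the data and on $T$. A characteristic crosses a strip
$|r|\le\dl\le r_0$ at most once, and inside the strip
$N\,dt=|dr|/f\le|dr|/F_0$. Therefore
\begin{equation}\label{ekap}
 \int_{|r|\le\dl}|n'|\,dt\le\kappa(\dl)=\frac2{F_0}\int_0^\dl\mu\,dr ,
\end{equation}
and $\kappa(\dl)\to0$ as $\dl\to0$. Outside the strip $|n'|\le CM/\dl^2$. Hence
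$\int|n'|dt\le\Lambda$ along every characteristic, with one constant $\Lambda$.
The distance between two characteristics changes by a factor of at most
$e^\Lambda$.

\emph{The field.} Let $W(t)$ be the supremum of $|w|$ up to time $t$. Since
$|h|\le2W$, Equation (\ref{etr}) gives
\begin{equation}\label{eW}
 W(t)\le W(0)+2\kappa(\dl)W(t)+\frac{2CM}{\dl^2}\int_0^tW\,ds .
\end{equation}
Choose $\dl$ with $\kappa(\dl)\le1/4$. By Gronwall's inequality $W(t)$ is
bounded by a constant $W$.

\emph{The metric.} By (\ref{emdot}),
\begin{equation}\label{einvf}
 \pl_t(1/f)=-F_mNj .
\end{equation}
For $r\ge r_0$ the right hand side is at most $CW^2/r_0$, while $f\ge F_0$ for
$r\le r_0$. Thus $1/f$ is bounded.

\emph{The derivative on incoming rays.} Take any $\dl>0$. A characteristic
through a point with $r\ge\dl$ stays in $r\ge\dl$ in the past, and there
$|G|\le C/\dl^2$. So (\ref{ez}) gives $|w'|\le K_\dl$ for $r\ge\dl$. We choose
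the constant $K_\dl$ to be at least $K_0=\sup|w'(0,\cdot)|$.

\emph{The oscillation at the center.} We claim that for every $\eta>0$ there is
$a\in(0,r_0)$ such that $\theta(t,a)\le\eta$ for all $t<T$. Let $2\dl\le r_0$
and $2ae^\Lambda\le\dl$. Follow the characteristics through two points of
$[-a,a]$ backwards, until the left one reaches $r=\dl$ or until $t=0$. Their
distance never exceeds $2ae^\Lambda$, so both stay in $|r|\le2\dl$. Along each
of them $w$ changes by at most $2W\kappa(2\dl)$. At the end both points lie in
$r\ge\dl$ or on the initial line. Therefore
$$
 \theta(t,a)\le\osc_{[-a,a]}w\le4W\kappa(2\dl)+2ae^\Lambda K_\dl .
$$
Choosing first $\dl$ and then $a$ proves the claim.

\emph{The derivative everywhere.} Let $K$ be the supremum of $|w'|$ up to a
time $t<T$. In the strip $|r|\le a$ we have $\theta\le\min(\eta,K|r|)$. Along
any characteristic, up to this time,
$$
 \int|G|\,dt\le\frac C{F_0}\int_{-\infty}^\infty
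 \frac{\min(\eta,K|r|)^3}{r^2}\,dr+\frac{CT}{a^2}
 =\frac{3C}{F_0}\eta^2K+\frac{CT}{a^2},
$$
where $C$ does not depend on $\eta$, $a$, or $t$. Now (\ref{ez}) implies
$$
 K\le e^{2\Lambda}\Big(K_0+\frac{3C}{F_0}\eta^2K+\frac{CT}{a^2}\Big).
$$
For small $\eta$ the middle term is absorbed, and $K$ is bounded independently
of $t<T$.

All quantities which control the local existence time are bounded, so the
solution continues beyond $T$. Negative times are obtained by the reflection
$P\to-P$.

\subsection{Null infinity}
Choose $R_1\ge R$ such that $F\ge1/2$ for $r\ge R_1$, $m\le M$. Put
$k(r,m)=F_r/F$. By (\ref{en}),
\begin{equation}\label{enk}
 n=\exp\Big(-\int_r^\infty k\,dr\Big).
\end{equation}
For $r\ge R_1$ we have $|k|\le C/r^2$, so $n$ is bounded below there uniformly
in $t$. The outgoing ray through $(t,r)=(u,R_1)$ therefore reaches infinity for
every $u$.

We use the definition of completeness from \cite{Ch99}. Consider ingoing rays
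which start on a fixed outgoing cone with the affine normalization $dr/ds=-1$.
Their affine length in the past of null infinity must tend to infinity with the
initial radius. In the metric (\ref{emet}) the radial momentum
$\varpi=f^{-1}dr/ds$ of such a ray obeys $D\varpi=n'\varpi$. Hence
$$
 D\ln|dr/ds|=n'+Df/f=F_m\,Dm/f,\qquad Dm=-\tfrac12nfh(-r)^2\le0 .
$$
In $r\ge R_1$ the total variation of $\ln|dr/ds|$ is thus at most $2CM/R_1$.
The affine length from radius $r$ to $R_1$ is at least a fixed positive
multiple of $r-R_1$. We arrive at the main result.

\begin{Theorem}\label{tglob}
Let (A) and (B) hold. Then any regular data of mass $M$ determine a unique
solution of the effective equations for all $t\in\mathbb R$. On every finite
time interval $X$, $X'$, $P/r^2$, $1/f$, and $1/N$ are bounded up to the center.
Future null infinity is complete.
\end{Theorem}

\section{The final state}
In this section constants do not depend on time. Put $\psi=rX$, so that
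$h=w-\psi/r$ for $r>0$. Equations (\ref{emN})--(\ref{emdot}) and (\ref{etr})
give
\begin{equation}\label{eray}
 \frac{dw}{dr}\Big|_{\rm in}=-k(r,m)h,\qquad
 \frac{d\psi}{dr}\Big|_{\rm out}=w,\qquad
 \frac{dm}{dr}\Big|_{\rm out}=\tfrac12F(r,m)h^2 ,
\end{equation}
where the derivatives are taken along ingoing and outgoing rays. The right hand
sides contain neither $n$ nor the outgoing component $w(t,-r)$. This will allow
us to integrate inwards from infinity.

\subsection{The wave zone}
Let $t\ge0$ and $r\ge R_1$. Since $\int_r^\infty r^2X'^2dr\le4M$, the
Cauchy--Schwarz inequality gives $|X|\le(4M/r)^{1/2}$. Ingoing rays in this
region start with $w=0$. The first equation (\ref{eray}) then gives
$|w|\le Cr^{-3/2}$. On the outgoing ray through $(u,R_1)$, $u\ge0$, the other
two equations give
\begin{equation}\label{efar}
 \psi=\Psi(u)+O(r^{-1/2}),\qquad h=O(r^{-1}),\qquad m=M_B(u)+O(r^{-1}),
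\end{equation}
uniformly in $u$, with a bounded function $\Psi$. The Bondi mass $M_B(u)$ does
not increase, because $m'\ge0$. Denote its limit as $u\to\infty$ by $M_f$.

The rays with $u_1<u_2$ stay at a distance at most $C(u_2-u_1)$, because
$\int|n'|dt=\int|k|dr$ is bounded along outgoing rays. Integrate
$|\psi'|\le|X|+\sqrt{2\ve}$ between them at fixed $t$ and let $t\to\infty$.
This yields
\begin{equation}\label{eslow}
 |\Psi(u_2)-\Psi(u_1)|^2\le C(u_2-u_1)\big(M_B(u_1)-M_B(u_2)\big).
\end{equation}

\subsection{Late time limits are static}
Take any sequence $t_i\to\infty$ and pass to a subsequence for which
$\Psi(t_i)\to\Psi_\infty$. Let $J_{I,L}=\bigcup_{i\ge I}[t_i-L,t_i+L]$. Call a
radius $a>0$ \emph{exterior} if there is $c>0$ with the following property: for
each $L$ and all large $I$, $f\ge c$ on $J_{I,L}\times[a,\infty)$. The radius
$R_1$ is exterior.

Fix an exterior $a$. On these sets $|k|\le C/r^2$, and $n$ is bounded below by
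(\ref{enk}). Light rays therefore cross any bounded part of $[a,\infty)$ in
bounded time. As above we get $|X|\le Cr^{-1/2}$ and $|w|\le Cr^{-3/2}$, and
with (\ref{efar}) also $|h|\le C/r$. These bounds hold for large $I$ with
constants independent of $L$. For $g=w,\psi,m$ set
$$
 d_g(r)=\lim_{L\to\infty}\lim_{I\to\infty}\ \osc_{t\in J_{I,L}}g(t,r).
$$
By (\ref{eslow}), $\Psi\to\Psi_\infty$ uniformly on $J_{I,L}$ as
$I\to\infty$. Together with (\ref{efar}) this shows that all three $d_g(r)$
tend to zero as $r\to\infty$.

Integrate each equation (\ref{eray}) along two rays from $r$ to $r_1$ and
subtract. The derivative $k_m$ is bounded by $C/r^2$ between the two values of
$m$, since $F$ is monotonic in $m$. Let $I$, then $L$, and then $r_1$ tend to
infinity. Dominated convergence gives
\begin{align*}
 d_w(r)&\le C\int_r^\infty(s^{-2}d_w+s^{-3}d_\psi+s^{-3}d_m)\,ds,\qquad
 d_\psi(r)\le\int_r^\infty d_w\,ds,\\
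 d_m(r)&\le C\int_r^\infty(s^{-1}d_w+s^{-2}d_\psi+s^{-3}d_m)\,ds .
\end{align*}
The function $d=r^{3/2}d_w+d_\psi+d_m$ is bounded on $[a,\infty)$ and obeys
$d(r)\le C\int_r^\infty s^{-3/2}d(s)\,ds$. Hence $d=0$.

Thus $w,\psi,m$ converge on $J_{I,L}$, as $I\to\infty$, to functions of $r$
alone. These functions solve (\ref{eray}) as a system of ordinary differential
equations. At infinity they satisfy $rw\to0$, $\psi\to\Psi_\infty$, and
$m\to M_f$.

\subsection{The static limit is a vacuum}
We keep the letters $w,\psi,m,f,h$ for the limits. They are defined for
$r>a_0$, where $a_0$ is the infimum of the exterior radii. We claim that
\begin{equation}\label{ealt}
 a_0=0\qquad\text{or}\qquad f(r)\to0\ \text{ as }\ r\downarrow a_0 .
\end{equation}
Suppose not. Then $a_0>0$ and $F(a_0,m(a_0+0))>0$. For small $\eta>0$ the
function $F(r,m(a_0+\eta)+\eta)$ is positive on $|r-a_0|\le\eta$. On this
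interval $m(t,r)\le m(t,a_0+\eta)\le m(a_0+\eta)+\eta$ for $t\in J_{I,L}$ and
large $I$. Since $F_m<0$, the radius $a_0-\eta$ is exterior, which is a
contradiction.

The function $y=rh=rw-\psi$ tends to $-\Psi_\infty$ at infinity and satisfies
$$
 y'=-ky,\qquad (fy)'=\tfrac12F_mh^2\,fy .
$$
Therefore $f|y|$ does not increase with $r$, and $f|y|\ge|\Psi_\infty|$. It
follows that
\begin{equation}\label{ehair}
 m'=\frac{(fy)^2}{2r^2f}\ge\frac{\Psi_\infty^2}{2r^2f}.
\end{equation}
Suppose $\Psi_\infty\ne0$. If $a_0=0$, then (\ref{ehair}) contradicts
$0\le m\le M$. If $a_0>0$, then $f\to0$ at $a_0$ by (\ref{ealt}), and
$f'=F_r+F_mm'\to-\infty$. This contradicts $f>0$ for $r>a_0$.

So $\Psi_\infty=0$. Since $k$ is integrable at infinity, $y\equiv0$. Hence
$w=\psi=0$ and $m=M_f$. By (\ref{ealt}), $a_0$ is the largest zero $r_+$ of
$F(\cdot\,,M_f)$, where we put $r_+=0$ if there are no zeros. The limit does
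not depend on the sequence $t_i$, so the convergence holds as $t\to\infty$.
Equation (\ref{enk}) then gives $n\to F(r,M_f)$.

It remains to exclude a concentration of mass at the center when $r_+=0$. We
return to the time dependent solution and fix $\dl$ with $\kappa(\dl)\le1/4$.
The function $w(t,\dl)$ tends to zero, so it is bounded for $t\ge0$. A
characteristic in the strip $|r|\le\dl$ comes from $r=\dl$ or from $t=0$, and
$X$ in the strip depends only on $w$ in the strip. As in (\ref{eW}), but now
without the integral term,
$$
 \sup_{t\ge0,\ |r|\le\dl}|w|\le
 2\max\Big(\sup_r|w(0,r)|,\ \sup_{t\ge0}|w(t,\dl)|\Big).
$$
Consequently $m(t,r)\le Cr$ for $r\le\dl$ and all $t\ge0$. Letting $t\to\infty$
and then $r\to0$ gives $M_f=0$. We have obtained the following alternative.

\begin{Theorem}\label{tfin}
For every solution of Theorem~\ref{tglob}, either $M_f=0$, or $F(\cdot\,,M_f)$
has a zero and hence $M_f\ge M_*$. In both cases, for each $r>r_+$,
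$$
 X\to0,\qquad f\to F(r,M_f),\qquad N\to1\qquad\text{as }t\to\infty .
$$
Thus the solution converges to Minkowski space or to the exterior of a vacuum
black hole. In particular, all regular data with $M<M_*$ radiate their entire
mass.
\end{Theorem}

\section{The mass gap}
We now show that the bound $M_f\ge M_*$ cannot be improved. Let $M>M_*$ and
$0<\eta<M-M_*$. Choose $r_*$ with $F(r_*,M-\eta)<0$, and $R_0>r_*$ such that
$F\ge1/2$ for $r\ge R_0$, $m\le M$. Take the incoming pulse
$$
 w(0,r)=A\,\phi\big((r-R_0)/\dl\big),\qquad 0<\dl<\min(1,r_*/2),
$$
where $\phi\ne0$ is smooth, has zero integral, and is supported in $(0,1)$.
The mass depends continuously on $A$, and $m'\ge\ve/2$ as long as $m\le M$. So
we can choose $A$ to make the mass equal to $M$. These data are regular, with
$f\ge1/2$. The constants below do not depend on $\dl$.

Let $\gamma_-(t)$ and $\gamma_+(t)$ be the characteristics starting at $R_0$
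and $R_0+\dl$. By (\ref{etr}) and Gronwall's inequality, $w=X=0$ for
$|r|\le\gamma_-(t)$. Take a point of $\gamma_+$ with $r\ge r_*$. Follow the
outgoing ray $\beta$ through it backwards, until the moment $t_0$ when it first
meets $\gamma_-$, the line $t=0$, or the line $r=r_*/2$. Let $\gamma$ be the
ingoing ray through this end point. Equations (\ref{emN}) and (\ref{einvf})
give $\pl_t(1/f)\le N'$. Therefore
$$
 \frac d{dt}\int_\gamma^{\gamma_+}\frac{dr}f\le0\quad(t\le t_0),\qquad
 \frac d{dt}\int_\beta^{\gamma_+}\frac{dr}f\le-2N|_\beta\quad(t\ge t_0).
$$
The first integral is initially at most $2\dl$, and the two agree at $t_0$.
Hence
\begin{equation}\label{ethin}
 \int_\beta N\,dt\le\dl .
\end{equation}
Since $n\le N$, the radius changes by at most $\dl$ along $\beta$. So $\beta$
starts on $\gamma_-$ or on the initial line. In both cases $w(t,-r)=0$ and
$|X|\le C\sqrt\dl$ at its starting point.

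Along $\beta$ we have $dX/dt=nh/r$ and $dm/dt=\frac12nfh^2$. By (\ref{ethin}),
the change of $X$ is at most
$$
 \frac2{r_*}\Big(\int_\beta nfh^2dt\Big)^{1/2}
 \Big(\int_\beta N\,dt\Big)^{1/2}\le\frac2{r_*}\sqrt{2M\dl}.
$$
On the mirror image of $\beta$ we have $|Dw|\le CN(|w|+|X|)$. So (\ref{ethin})
also gives $|w(t,-r)|\le C\sqrt\dl$.

We conclude that $h(t,-r)^2\le C\dl$ on $\gamma_+$ as long as
$\gamma_+\ge r_*$. On this ray $m=M$ initially, and
$|dm/dr|=\frac12fh(t,-r)^2$. For small $\dl$ it follows that $m\ge M-\eta$
there. The ray cannot reach $r_*$, because $f$ would be negative at that point.
Hence $m\ge M-\eta$ on $\gamma_+$ for all times. Every outgoing ray which
reaches infinity eventually lies outside $\gamma_+$, so $M_f\ge M-\eta$. This
proves the last theorem.

\begin{Theorem}\label{tgap}
Let (A) hold, and let (B) hold for every $M$. For any $M>M_*$ and $\eta>0$
there are smooth regular data of mass $M$ with $M_f\ge M-\eta$. The closure of
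the set of final masses of all regular data is exactly
$$
 \{0\}\cup[M_*,\infty).
$$
For the Hayward and Bardeen models the gap is $M_*=3\sqrt3\,\ell/4$.
\end{Theorem}

\section{Conclusion}
The effective action of \cite{Katanaev} does not depend on the possibility of
solving the constraints in quadratures. It exists for any potential, and the
lapse is given by the solution of the adjoint linearized constraint.

For the spherically reduced models obeying (A) and (B), the effective
Hamiltonian generates a flow for all times. The reason is the identity
$n'=NF_r$. It bounds the blueshift of a ray passing the center by an integral
computed from the vacuum solutions alone, whatever the matter distribution is.
In general relativity this integral diverges. When it converges, no singularity
is visible from infinity, even at the threshold of collapse. There are also no
horizonless remnants and no black holes lighter than the extremal one.

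The global theorems concern a massless field in four dimensions, compactly
supported data, and the class $w\in C^1$. They give no rate of convergence.
They also say nothing about the black hole interior. For quasi-topological
models the globally hyperbolic development is known to be null geodesically
incomplete once a trapped sphere forms \cite{DiFilippo}. The gauges of
Theorem~\ref{tact} which are regular at horizons may be useful for the interior
problem.

\section*{Appendix. Local existence}
Let $w_0$ be regular data with $|w_0'|\le K_0$ and $f\ge f_0>0$. Put
$K=K_0+1$ and take $T,\eta\le1$. Let $\cal B$ be the set of continuous
functions $v$ on $[0,T]\times\mathbb R$ which are supported in $|r|\le R+t$,
have zero integral and Lipschitz constant at most $K$ in $r$, and satisfy
$|v-w_0|\le\eta$. This set is complete in the supremum norm. For $v\in\cal B$
define $X,h,\ve$ by (\ref{edict}) and $m,f,N,n$ by (\ref{emN}). The equation
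for $m$ is uniquely solvable, because $\ve\le K^2r^2/2$ makes $F_m\ve$ bounded.
Its solution obeys $0\le m\le\int_0^r\ve\,dr$. Constants below depend only on
$R,K_0,f_0$.

Let $v_1,v_2\in\cal B$ be at distance $d$, with $f_2>0$, and denote differences
by $\Delta$. Then $|\Delta\ve|\le2Krd$, and
$$
 (\Delta m)'=\big(F(r,m_1)-F(r,m_2)\big)\ve_1+f_2\Delta\ve .
$$
The first term has the sign opposite to that of $\Delta m$. Therefore
$$
 |\Delta m|\le Kd\min(r,R+1)^2,\qquad |\Delta f|\le Cd .
$$
Taking $v_2=w_0$ and $\eta$ small, we get $f\ge f_0/2$ on $\cal B$. Condition
(A) then gives $|\Delta k|\le Cd\min(1,r^{-2})$, and (\ref{enk}) gives
\begin{equation}\label{edn}
 |\Delta n|+|\Delta n'|\le Cd .
\end{equation}
By (\ref{eth}), (\ref{enb}), and (\ref{enk}), the functions $1/n$, $n'$, $n''$,
$X$, $X'$ are bounded uniformly on $\cal B$. The functions $n$, $n'$, $X$ are
continuous, while $n''$ and $X'$ are continuous for $r\ne0$.

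Map $v$ to the solution $w$ of the linear equation $\dot w=(nw)'-n'X$ with data
$w_0$, where $n$ and $X$ are computed from $v$. Let $\chi(t,x)$ be the
characteristic starting at $x$. Then
$$
 \chi_x\,w(t,\chi)=w_0(x)-\int_0^t\chi_x\,(n'X)(s,\chi)\,ds,\qquad
 \chi_x=\exp\Big(-\int_0^tn'(s,\chi)\,ds\Big).
$$
Each characteristic meets $r=0$ at most once. Dominated convergence therefore
shows that $w$ is $C^1$. The same formulas give $|w'|\le K_0+CT$ and
$|w-w_0|\le CT$. The support condition is preserved because $n\le1$, and the
integral of $w$ is preserved because $n'X$ is odd. So $\cal B$ is mapped into
itself for small $T$.

The difference of two images satisfies
$$
 (\pl_t-n_1\pl_r)\Delta w=n_1'\Delta w+w_2'\Delta n+w_2\Delta n'-\Delta(n'X).
$$
By (\ref{edn}), $|\Delta w|\le CTd$, so the map is a contraction for small $T$.
Its fixed point is a solution. Any solution belongs to $\cal B$ on a
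sufficiently short time interval, which proves uniqueness.

\begin{thebibliography}{99}
\bibitem{BCMN} B.~K.~Berger, D.~M.~Chitre, V.~E.~Moncrief, and Y.~Nutku,
Phys.\ Rev.\ D {\bf 5} (1972) 2467.
\bibitem{Unruh} W.~G.~Unruh, Phys.\ Rev.\ D {\bf 14} (1976) 870.
\bibitem{Katanaev} M.~O.~Katanaev, Effective action for scalar fields in
two-dimensional gravity, Ann.\ Phys.\ {\bf 296} (2002) 1.
\bibitem{GKV} D.~Grumiller, W.~Kummer, and D.~V.~Vassilevich, Dilaton gravity
in two dimensions, Phys.\ Rept.\ {\bf 369} (2002) 327.
\bibitem{DGK} R.~G.~Daghigh, J.~Gegenberg, and G.~Kunstatter,
arXiv:gr-qc/0607122.
\bibitem{TLKM} T.~Taves, C.~D.~Leonard, G.~Kunstatter, and R.~B.~Mann,
Hamiltonian formulation of scalar field collapse in Einstein Gauss Bonnet
gravity, arXiv:1110.1154.
\bibitem{KMT12} G.~Kunstatter, H.~Maeda, and T.~Taves, Hamiltonian dynamics of
Lovelock black holes with spherical symmetry, arXiv:1210.1566.
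\bibitem{KMT15} G.~Kunstatter, H.~Maeda, and T.~Taves, New 2D dilaton gravity
for nonsingular black holes, arXiv:1509.06746.
\bibitem{GRZ} D.~Grumiller, R.~Ruzziconi, and C.~Zwikel, Generalized dilaton
gravity in 2d, arXiv:2109.03266.
\bibitem{Carballo} R.~Carballo-Rubio, Master field equations for spherically
symmetric gravitational fields beyond general relativity, arXiv:2507.15920.
\bibitem{BCHM} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, and \'A.~J.~Murcia,
Regular black hole formation in four-dimensional nonpolynomial gravities,
arXiv:2509.19016.
\bibitem{BC} J.~Borissova and R.~Carballo-Rubio, Regular black holes from pure
gravity in four dimensions, arXiv:2602.16773.
\bibitem{Husain} V.~Husain, Critical behaviour in quantum gravitational
collapse, arXiv:0808.0949.
\bibitem{ZK} J.~Ziprick and G.~Kunstatter, Phys.\ Rev.\ D {\bf 80} (2009)
024032.
\bibitem{KHS} A.~Kreienbuehl, V.~Husain, and S.~S.~Seahra, Class.\ Quant.\
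Grav.\ {\bf 29} (2012) 095008.
\bibitem{Chen} W.-Z.~Chen, S.~Li, Z.~Yang, J.-P.~Wu, and Y.-Q.~Lei, Critical
collapse of a massless scalar field in an effective theory for Bardeen black
holes, arXiv:2612.51066.
\bibitem{Ch86} D.~Christodoulou, Commun.\ Math.\ Phys.\ {\bf 105} (1986) 337.
\bibitem{Ch87} D.~Christodoulou, Commun.\ Math.\ Phys.\ {\bf 109} (1987) 613.
\bibitem{Ch91} D.~Christodoulou, Commun.\ Pure Appl.\ Math.\ {\bf 44} (1991)
339. See also J.~Luk, S.-J.~Oh, and S.~Yang, Dynamical black holes with
prescribed masses in spherical symmetry, arXiv:1702.05717.
\bibitem{Ch94} D.~Christodoulou, Ann.\ Math.\ {\bf 140} (1994) 607;
{\bf 149} (1999) 183.
\bibitem{Cicortas} S.~Cicortas, Weak cosmic censorship for the circularly
symmetric Einstein-scalar field system in $2+1$ dimensions, arXiv:2605.19143.
\bibitem{Ch93} D.~Christodoulou, Commun.\ Pure Appl.\ Math.\ {\bf 46} (1993)
1131.
\bibitem{Hayward} S.~A.~Hayward, Phys.\ Rev.\ Lett.\ {\bf 96} (2006) 031103.
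\bibitem{Bardeen} J.~M.~Bardeen, in Proceedings of GR5, Tbilisi, 1968.
\bibitem{Ch99} D.~Christodoulou, Class.\ Quant.\ Grav.\ {\bf 16} (1999) A23.
\bibitem{DiFilippo} F.~Di~Filippo, A singularity theorem for quasi-topological
gravities, arXiv:2611.02190.
\end{thebibliography}
\end{document}
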